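\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\price}{\varphi}
\newcommand{\con}{\mathord{\downarrow}}
\newcommand{\hold}[1]{\langle #1\rangle}
\newcommand{\swapping}{\textsc{Swapping}\xspace}
\newcommand{\window}{\textsc{Encompassing-Set}\xspace}

\title{Deterministic Online Submodular Maximization with Preemption:\\ Swapping Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

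\begin{document}

\maketitle

\begin{abstract}
In online submodular maximization with preemption, elements arrive one at a time, and an element that is rejected or evicted is lost for good. For monotone objectives under a matroid constraint, a simple swapping rule is $4$-competitive, while the best lower bound for general deterministic algorithms was $2.618$. We close this gap by showing that no deterministic algorithm has ratio below $4$. More generally, the optimal deterministic ratio under the intersection of $p$ matroids is exactly $4p$, for every $p\ge 1$. The lower bound holds for unweighted coverage functions and partition matroids, and makes no assumption on time or memory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many selection tasks allow past decisions to be revised in one direction only. A summary of a data stream can drop an old entry to make room for a new one, but it cannot recover an entry that was not kept. When the quality of a selection has diminishing returns, this leads to \emph{online submodular maximization with preemption}, also called free disposal \citep{BFS19}.

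In this problem, elements $e_1,e_2,\dots$ are revealed in adversarial order. After seeing $e_t$, the algorithm chooses a feasible set $S_t\subseteq S_{t-1}\cup\{e_t\}$. It is $\alpha$-competitive if $\alpha f(S_t)\ge f(\OPT_t)$ at all times, where $f$ is a monotone submodular function and $\OPT_t$ is the best feasible subset of the first $t$ elements.

The standard algorithm is \swapping, due to \citet{CK15}. It accepts an element when its marginal value is at least twice the recorded value of what it displaces. This rule is $4$-competitive for a matroid and $4p$-competitive for the intersection of $p$ matroids. The same bound holds for $p$-matchoids \citep{CGQ15}.

Better ratios are known in two special cases. For a cardinality constraint $k$, \citet{CHJKT18} give a deterministic algorithm whose ratio is below $3.147$ for large $k$. The \window algorithm of \citet{DFLNZ24}, designed to keep consecutive solutions close, attains $3.147+O(1/k)$ with a particularly simple rule. For partition matroids, \citet{CHJKT18} attain $3.147$ using randomization.

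Whether a deterministic algorithm can beat $4$ under a matroid constraint has remained open. \citet{CHJKT18} rule this out for \emph{strictly monotone} algorithms, which accept an element only if the objective increases at once. For general deterministic algorithms, their lower bound is $2.618$. The restriction matters, because an algorithm can profit from accepting a currently useless element as insurance against later evictions. For $p\ge2$, the best bound we know of is $2p-1+2\sqrt{p(p-1)}$, which is the optimal deterministic ratio for linear objectives \citep{Var11}.

The streaming model is closely related. It limits memory, but lets the algorithm keep an infeasible set and choose its output at the end. There, the ratio $3.147$ is attainable for every matroid \citep{FLNSZ22}, and a recent lower bound of $3.139$ nearly matches it \citep{HMM26}. For matchings, the ratios $5.829$ \citep{LW21} and, very recently, $4.525$ \citep{HMY26} are known, together with a lower bound of $3$ \citep{HMY26}.

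\paragraph{Our Contribution.} We determine the optimal deterministic competitive ratio for any number of matroids.
\begin{itemize}
\item For one matroid, the optimal ratio is $4$. This is already the case for a partition matroid with unit capacities and an unweighted coverage function.
\item For the intersection of $p$ matroids, the optimal ratio is $4p$. In particular, it is $8$ for bipartite matchings, where the previous lower bound was $3+2\sqrt2\approx5.828$.
\end{itemize}
The upper bounds are those of \citet{CK15}, and the lower bounds are new. They hold even if the algorithm knows the matroids in advance, sees the set covered by each arriving element, and may lose an additive constant. Combined with \citet{CHJKT18}, they show that randomization strictly helps on partition matroids, and that partition matroids are strictly harder than cardinality constraints for deterministic algorithms.

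\paragraph{Our Techniques.}
We start from the idea behind \window \citep{DFLNZ24}, forms of which also appear in \citet{CK15} and \citet{CHJKT18}. One compares the optimum with the infeasible set $B$ of all elements ever accepted. The optimum is worth at most $f(B)$ plus the acceptance thresholds, and geometric growth ensures that the surviving part of $B$ carries a constant fraction of $f(B)$. We use this argument from the adversary's side: we force the optimum to collect both the evicted part of $B$ and the thresholds.

Against \swapping itself, \citet[Appendix B]{DFLNZ24} achieve this by presenting a bundle that duplicates the current solution just before that solution is evicted. \swapping ignores the bundle and the optimum takes it. A general algorithm can simply accept the bundle. Our adversary therefore presents, in one part of the matroid, duplicates of \emph{many} held elements. The algorithm can insure only one of them, and the optimum may decide later which duplicate to use. This alone does not suffice, since the adversary must abandon the insured element, and that has a cost.

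To offset the cost, we apply the idea recursively. The sets held by the algorithm become the raw material of a new copy of the game, in which the algorithm must decide when to swap its insurance. Each kind of material is described by three numbers: the adversary's gain when the optimum may choose what to cover, its gain when the optimum covers a prescribed piece, and its loss when the algorithm keeps a piece. Our main lemma computes these numbers for the new material from those of the old. Two applications give the bound $4$, and a simpler calculation gives $4p$ for $p\ge2$.

We never write the resulting adversary down explicitly. Instead, we show that if it has no winning strategy, then positions can be assigned additive \emph{prices} that no move is sure to improve. We then prove that such prices cannot exist when $\alpha<4p$. The reduction to prices adapts a standard potential argument from approachability and queueing \citep{Bla56,TE92}. For $p\ge2$, we also borrow from \citet{Var11} the idea of attacking a held element through each of its $p$ resources.

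\section{Preliminaries}
\label{sec:prelim}

We use the following known upper bound.

\begin{theorem}[\citealp{CK15}; see also \citealp{CGQ15,CHJKT18}]
\label{thm:upper}
For every $p\ge1$, there is a deterministic online algorithm with preemption that is $4p$-competitive for maximizing a non-negative monotone submodular function over the intersection of $p$ matroids.
\end{theorem}

A \emph{covering instance of order $p$} is a hypergraph whose vertices are split into $p$ classes. Every edge has one vertex in each class, and parallel edges are allowed. Every edge carries a \emph{label}, which is a finite set of \emph{items}. The edges are the arriving elements. A set $S$ of edges is feasible if its edges are pairwise vertex-disjoint, and $f(S)$ is the number of items in the union of their labels. Thus $f$ is an unweighted coverage function, and the constraint is the intersection of $p$ partition matroids with unit capacities. Our main result is the following.

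\begin{theorem}
\label{thm:main}
Fix $p\ge1$, $1\le\alpha<4p$ and $\kappa\ge0$. For every deterministic online algorithm with preemption, there is a covering instance of order $p$ on which the final solution $S$ satisfies $f(\OPT)>\alpha f(S)+\kappa$.
\end{theorem}

The parameters $p$ and $\alpha$ are fixed from now on. All sets of items and all families of such sets are finite.

\section{The Covering Game}
\label{sec:game}

In this section we describe the interaction between adversary and algorithm as a game, and we reduce Theorem~\ref{thm:main} to a statement about prices.

A \emph{position} consists of a set $Y$ of \emph{conceded} items, finitely many \emph{vouchers}, and finitely many \emph{slots}. A voucher is a family of item sets. A slot consists of a \emph{held} set of items and $p$ \emph{lists}, each of which is a family of item sets. Intuitively, a slot is an edge that the algorithm may currently own. Lists and vouchers record alternatives available to the optimum, and conceded items are those we no longer try to take from the algorithm.

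A \emph{selection} picks at most one set from each list and from each voucher. Let $K$ be the union of $Y$ and all held sets. The \emph{payoff} of a position $C$ is
\[
\sigma(C)=\max_{Q}\,|K\cup Q|-\alpha|K|,
\]
where $Q$ ranges over the unions of selections. The adversary has four kinds of moves.
\begin{description}
\item[Open.] Create a slot with any held set and with empty lists.
\item[Offer.] Choose a set $Z$, a slot, one of its lists, and a mode, which is \emph{bank} or \emph{remember}. The opponent answers \emph{keep} or \emph{swap}. After keep, $Z$ is added to the chosen list. After swap, $Z$ becomes the held set, the chosen list is retained, and the other $p-1$ lists are replaced by empty ones. If the swap is in bank mode, the $p-1$ replaced lists become vouchers. If it is in remember mode, they are discarded and the former held set is added to the chosen list.
\item[Seal.] Remove a slot, add its held set to $Y$, and turn its lists into vouchers.
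\item[Simplify.] Delete a set from a list or a voucher, or delete an empty voucher. Alternatively, replace a voucher of the form $\{Z\cup Z':Z\in\cZ,\,Z'\in\cZ'\}$, with $\cZ$ and $\cZ'$ non-empty, by the two vouchers $\cZ$ and $\cZ'$.
\end{description}
Only offers have two outcomes. We say that the adversary \emph{wins} if, for every $\kappa$, it has a strategy that starts from the empty position and reaches payoff above $\kappa$ within a bounded number of moves, whatever the answers are. We first check that the game is faithful to the online problem.

\begin{lemma}
\label{lem:simulation}
If the adversary wins, then the conclusion of Theorem~\ref{thm:main} holds, even for algorithms that know the hypergraph in advance.
\end{lemma}
\begin{proof}
We play the winning strategy against the algorithm. Each slot is associated with an edge already presented, whose label is the held set, and the lists of the slot are associated with the $p$ vertices of that edge. To open a slot, we present an edge on $p$ new vertices. To offer $Z$ through a list, we present an edge with label $Z$ that consists of the vertex of that list and $p-1$ new vertices. The answer is swap if the algorithm accepts this edge, which then becomes the edge of the slot. Otherwise the answer is keep. Sealing and simplifying present nothing.

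To accept an offered edge, the algorithm must give up the previous edge of the slot, since the two share a vertex. Hence every edge in its solution either is the edge of a slot or has its label contained in $Y$.

Next, ignore for the moment the simplifications of vouchers. Each set in a list or voucher is then the label of a presented edge, which we call \emph{recorded} there. We claim that edges recorded in different lists or vouchers are vertex-disjoint, and that an edge recorded in a list or voucher avoids the vertices of all other current lists. This is preserved by every move. An edge recorded after keep consists of the vertex of its own list and of new vertices. The lists created by a swap sit on new vertices. In remember mode, the former edge of the slot is recorded, and the lists at its other vertices are discarded at the same time. Turning a list into a voucher does not change what is recorded.

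Now take simplifications into account. Any selection from the vouchers derived from one original voucher has its union inside a single set of that voucher. Therefore the union $Q$ of any selection is covered by a feasible set of presented edges.

When the payoff exceeds $\kappa$, we present one more edge, on new vertices and with label $K$. Then $f(S)\le|K|$, while $f(\OPT)\ge|K\cup Q|$ for every selection. Hence $f(\OPT)-\alpha f(S)>\kappa$. As the algorithm is deterministic, it behaves in the same way on the fixed instance produced by this play.

Finally, the number of presented edges is at most some $N$ that does not depend on the algorithm. We may thus announce the complete $p$-partite hypergraph with $N$ vertices per class and $N$ copies of each edge, and present the unused edges at the end with empty labels.
\end{proof}

Two positions are \emph{disjoint} if no item occurs in both, and $C\sqcup D$ denotes their union. Join each slot and each voucher to the items that occur in it. The connected components of this graph split a position into disjoint positions, which we call its \emph{components}. The \emph{type} of a component is its class up to renaming items and reordering slots, vouchers and lists. The payoff depends only on types and is additive over components.

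\begin{definition}
\label{def:price}
A \emph{price function} assigns a value $\price(\tau)\in[\sigma(\tau),+\infty]$ to every type $\tau$. The price $\price(C)$ of a position is the sum of the prices of its components, so the empty position has price $0$. We require that
\begin{equation}
\label{eq:move}
\price(C)\ge\min\{\price(C_1),\price(C_2)\}
\end{equation}
for every position $C$ and every move from $C$ with outcomes $C_1$ and $C_2$. For a move with a single outcome, $C_1=C_2$.
\end{definition}

\begin{lemma}
\label{lem:prices}
If no price function exists, then the adversary wins.
\end{lemma}
\begin{proof}
The space $\prod_\tau[\sigma(\tau),+\infty]$ is compact. The price of a position is a finite sum of coordinates that are bounded from below, so it is continuous on this space, and each constraint \eqref{eq:move} defines a closed set. Hence some finite family of moves already gives an infeasible system. Let $\cT$ be the finite set of types occurring in these moves and their outcomes.

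Every vector $\price\in\prod_{\tau\in\cT}[\sigma(\tau),+\infty]$ violates one of these constraints. So, for some positive integer $\ell$, the family contains a move with
\begin{equation}
\label{eq:violation}
\price(C)<\ell\qquad\text{and}\qquad\price(C)+1/\ell<\min\{\price(C_1),\price(C_2)\}.
\end{equation}
These conditions are open and become weaker as $\ell$ grows. By compactness, one value of $\ell$ works for all $\price$.

Let $g\ge1$ bound the number of components of every $C$, $C_1$ and $C_2$ in the family. Set $s=\max_{\tau\in\cT}|\sigma(\tau)|$, $H=\ell+gs+1$ and $N=4g^2\ell$, and define
\[
\psi_\tau(n)=\max\{\sigma(\tau),\,H-n/N\}.
\]
The strategy is as follows. If the current position has $n_\tau$ components of type $\tau$, the adversary forms the vector $\price(\tau)=\psi_\tau(n_\tau)$ and picks a move satisfying \eqref{eq:violation}. It plays this move on a copy of $C$ made of current components, using new items for any items that the move introduces.

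Such a copy exists. Indeed, if $\tau$ occurs in $C$, then $\price(C)<\ell$ implies $\psi_\tau(n_\tau)<\ell+gs=H-1$, and so $n_\tau>N\ge g$. Note also that only types in $\cT$ ever appear.

Consider the potential $\Phi=\sum_{\tau\in\cT}\sum_{n=1}^{n_\tau}\psi_\tau(n)$. A move removes at most $g$ components and adds at most $g$. Each of these changes $\Phi$ by a term $\psi_\tau(n)$ with $|n-n_\tau|\le g$, and this term is within $g/N$ of $\price(\tau)$. By \eqref{eq:violation}, the potential grows by at least $1/\ell-2g^2/N=1/(2\ell)$, whatever the answer is.

On the other hand, $\psi_\tau(n)-\sigma(\tau)$ is at most $H+s$, and it vanishes for $n\ge N(H+s)$. Thus $\Phi$ exceeds the payoff of the current position by at most $|\cT|\,N(H+s)^2$. The payoff therefore exceeds any given $\kappa$ after a bounded number of moves.
\end{proof}

In the rest of the paper we assume that a price function $\price$ exists, and we prove that $\alpha\ge4p$. We use prices through one rule. Let $F$ be an auxiliary position of finite price, disjoint from $C$, and consider any finite strategy that starts from $C\sqcup F$. By additivity and repeated use of \eqref{eq:move},
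\begin{equation}
\label{eq:rule}
\price(C)\ge\min_{D}\price(D)-\price(F),
\end{equation}
where $D$ ranges over the final positions of the strategy. Auxiliary positions are always taken disjoint from everything else in play.

\section{Lots and Probes}
\label{sec:lots}

We now introduce the material from which the adversary builds its offers, and we show how one kind of material yields another.

A \emph{lot} is a pair $(E,\cZ)$, where $E$ is a position of finite price and $\cZ$ is a non-empty family of non-empty item sets. These sets may contain items of $E$. For $Z\in\cZ$, we consider four extensions of $E$:
\begin{itemize}
\item $E[\cZ]$ has the additional voucher $\cZ$;
\item $E[Z]$ has the additional voucher $\{Z\}$;
\item $E\con Z$ has the items of $Z$ added to its conceded set;
\item $E\hold Z$ has an additional slot that holds $Z$, with one list equal to $\cZ\setminus\{Z\}$ and the other lists empty.
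\end{itemize}

\begin{definition}
\label{def:lot}
A lot $(E,\cZ)$ is an \emph{$(a,b,c)$-lot} if, for all $Z\in\cZ$,
\[
\price(E[\cZ])\ge\price(E)+a,\qquad
\price(E[Z])\ge\price(E)+b,\qquad
\price(E\con Z)\ge\price(E)-c.
\]
It is an \emph{$(A,U)$-probe} if $\price(E[\cZ])\ge\price(E)+A$ and $\price(E\hold Z)\ge\price(E)-U$ for all $Z\in\cZ$. A triple in $\mathbb R^3$ is \emph{attainable} if it is a limit of triples $(a,b,c)/m$, where $m>0$ and an $(a,b,c)$-lot exists.
\end{definition}

We record four elementary facts.
\begin{enumerate}
\item[(F1)] The lot with $E$ empty and $\cZ=\{\{i\}\}$, for a single item $i$, is a $(1,1,\alpha-1)$-lot. This holds because prices are at least payoffs. We call it the \emph{fresh lot}.
\item[(F2)] Given an $(a,b,c)$-lot $L$ and an integer $m\ge1$, take $m$ disjoint copies of $L$. Let $mL$ consist of the union of their positions and of all unions of one set from each of their families. Splitting vouchers shows that $mL$ is an $(ma,mb,mc)$-lot.
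\item[(F3)] Every $(A,U)$-probe has $U\ge0$. Indeed, starting from $E$, open a slot with one set of $\cZ$ and offer the other sets through one list in remember mode. Every outcome is of the form $E\hold Z$.
\item[(F4)] Every $(a,b,c)$-lot is an $(a,c)$-probe, because $E\hold Z$ can be turned into $E\con Z$ by emptying the list and sealing. Hence $c\ge0$. Moreover, $b$ can be replaced by $\max\{b,0\}$, because a voucher can be deleted.
\end{enumerate}

To \emph{present} a lot $(E,\cZ)$ through a list of a slot, the adversary adds $E$ as an auxiliary position, empties the list, and offers all sets of $\cZ$ through it, one at a time. It uses bank mode up to and including the first swap, and remember mode afterwards. There are two possible results.
\begin{itemize}
\item If there is no swap, the slot still holds its old set, and the list now equals $\cZ$.
\item If there is a swap, the old slot disappears from the original position and its other $p-1$ lists become vouchers. Disjointly from that position, we obtain $E\hold Z$ for some $Z\in\cZ$.
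\end{itemize}
So an $(A,U)$-probe stands to gain $A$ if it is rejected, and it costs at most $U$ if it is accepted. The best asymptotic exchange rate between these two quantities is
\[
u=\inf\{y\in\mathbb R:\text{ an $(A,yA)$-probe exists for every sufficiently large real $A$}\}.
\]
By (F1)--(F4), we have $0\le u\le\alpha-1$. For every $\e>0$ and every large enough $A$, there is an $(A,(u+\e)A)$-probe. Conversely, no lot can beat the rate $u$. The next lemma turns this into the existence of a slot of low price.

\begin{lemma}
\label{lem:holder}
Let $L$ be an $(a,b,c)$-lot with $a>0$, and let $\e>0$. The following holds for infinitely many $m$. Write $mL=(E,\cZ)$, and let $(E',\cZ')$ be a disjoint copy of it. There is $Z\in\cZ$ such that the position $T$, made of $E$, $E'$ and a slot that holds $Z$ and whose only non-empty list is $\cZ'$, satisfies
\[
\price(T)\le\price(E)+\price(E')-(u-\e)am.
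\]
\end{lemma}
\begin{proof}
Suppose the inequality fails for all large $m$ and all $Z\in\cZ$. Consider the lot $(E\sqcup E',\cZ\cup\cZ')$. Deleting $\cZ'$ from its voucher leaves $E[\cZ]\sqcup E'$, so the voucher is worth at least $am$. For $Z\in\cZ$, the position $(E\sqcup E')\hold Z$ simplifies to the corresponding $T$, and the case $Z\in\cZ'$ is symmetric. Hence this lot is an $(am,(u-\e)am)$-probe.

Given a large real $A$, take $m=\lceil A/a\rceil$. Then $am\ge A$, and
\[
(u-\e)am\le(u-\e)A+ua\le(u-\e/2)A.
\]
So an $(A,(u-\e/2)A)$-probe exists for all large $A$, against the definition of $u$.
\end{proof}

\begin{lemma}
\label{lem:basic}
Every attainable triple $(a,b,c)$ satisfies $c\ge0$ and $c\ge(1+u)a$.
\end{lemma}
\begin{proof}
Both inequalities are preserved by scaling and by limits, so we may consider an $(a,b,c)$-lot. The first one is (F4), and it implies the second when $a\le0$. For $a>0$, seal the slot of the position $T$ in Lemma~\ref{lem:holder}. This gives $E\con Z\sqcup E'[\cZ']$, and therefore $(a-c)m\le-(u-\e)am$. Now let $\e$ tend to $0$.
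\end{proof}

We come to the main step. The sets of the new lot are duplicates of sets that the algorithm currently holds. The number $x$ below measures how large a probe these slots have already rejected.

\begin{lemma}
\label{lem:layer}
Let $(a,b,c)$ be attainable, with $a>0$ and $b\ge0$. Put $x_0=a$ if $p=1$, and $x_0=0$ if $p\ge2$. There is a number $x\ge x_0$ with
\begin{equation}
\label{eq:threshold}
(u-p+1)\,x\ge ua
\end{equation}
such that the following triple $(a',b',c')$ is attainable:
\[
a'=b+ua-(u-p+1)x,\qquad
b'=\begin{cases}b+ua-\dfrac{u(b+c)}{1+u}&\text{if }p=1,\\[1ex]0&\text{if }p\ge2,\end{cases}
\qquad
c'=c-ua-px.
\]
\end{lemma}
\begin{proof}
It suffices to treat the case in which an $(a,b,c)$-lot $L$ exists. Indeed, the statement is invariant under scaling, and the set of attainable triples is closed. Moreover, $c'\ge0$ confines $x$ to $[0,c]$, so we can pass to the limit along a subsequence. By (F4), the approximating lots may be taken with $b\ge0$.

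Fix $\e\in(0,1)$. The constants in $O(\e)$ depend only on $a,b,c,u$ and $p$. Let $y=(b+c)/(1+u)$, which is positive by Lemma~\ref{lem:basic}. Take $m$, $(E,\cZ)$, $(E',\cZ')$, $Z$ and $T$ from Lemma~\ref{lem:holder}. We choose $m$ so large that an $(A,(u+\e)A)$-probe exists for every $A\ge m\min\{\e,y\}$.

We define a sequence of positions in which the slot holding $Z$ has rejected larger and larger probes. Let $x_j=x_0+j\e$. For $j\ge1$, let $(F_j,\cW_j)$ be an $(x_jm,(u+\e)x_jm)$-probe. For $j=0$, let $(F_0,\cW_0)=(E',\cZ')$ if $p=1$, and let both $F_0$ and $\cW_0$ be empty if $p\ge2$. In all cases,
\begin{equation}
\label{eq:record}
\price(F_j[\cW_j])\ge\price(F_j)+x_jm.
\end{equation}
The position $T_j$ consists of $E$, of $p$ disjoint copies of $F_j$, and of a slot that holds $Z$ and whose $p$ lists are the corresponding copies of $\cW_j$. Its normalized price is
\[
q_j=\frac{\price(T_j)-\price(E)-p\,\price(F_j)}{m}.
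\]
If $p=1$, then $T_0=T$. If $p\ge2$, then $T$ simplifies to $T_0\sqcup E'$. In both cases $q_0\le-(u-\e)a$. Sealing the slot of $T_j$ and using \eqref{eq:record} shows that $q_j\ge px_j-c$, which tends to infinity.

Let $j$ be the largest index with $q_j\le-(u-\e)a$, and write $x=x_j$ and $q=q_j$. Then $T_j$ has finite price, and
\begin{equation}
\label{eq:level}
q\le-(u-\e)a,\qquad q_{j+1}>q,\qquad x_0\le x\le c+a.
\end{equation}

In the arguments below, we start from one or more copies of $T_j$, possibly with an extra voucher or extra conceded items. The \emph{profit} of an outcome is its price, minus $\price(T_j)$ for each starting copy, minus the prices of all auxiliary positions added.

To \emph{promote} a copy of $T_j$, we present a copy of $(F_{j+1},\cW_{j+1})$ through each of its $p$ lists in turn. We stop after the first presentation in which a swap occurs. Put
\[
\Delta=-q+(p-1)x-(u+\e)(x+\e).
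\]
By \eqref{eq:level}, we have $\Delta\ge ua-(u-p+1)x-O(\e)$.

\begin{claim}
\label{cl:promote}
A promotion without a swap has profit $(q_{j+1}-q)m>0$. A promotion with a swap has profit at least $\Delta m$, and it leaves $E$ disjoint from the rest of the outcome. Consequently, $\Delta\le0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:promote}]
Without a swap, the outcome is $T_{j+1}$ together with the $p$ copies of $F_j$, which are no longer attached to the slot.

With a swap, the slot holding $Z$ disappears, which leaves $E$ on its own. The accepted probe becomes $F_{j+1}\hold W$ for some $W\in\cW_{j+1}$, and this costs at most $(u+\e)(x+\e)m$. Each of the other $p-1$ lists is a copy of $\cW_j$ or of $\cW_{j+1}$ and becomes a voucher. By \eqref{eq:record}, each such voucher gains at least $xm$. The remaining copies of $F_j$ and $F_{j+1}$ are detached and keep their prices. Since $\price(T_j)=\price(E)+p\,\price(F_j)+qm$, the profit is at least $\Delta m$.

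By \eqref{eq:rule}, the profit cannot be positive in all outcomes. Hence $\Delta\le0$.
\end{proof}

Choose an integer $M\ge1$ with $M(q_{j+1}-q)\ge b$. Let $E^*$ be the union of $M$ disjoint copies of $T_j$, and let $\cZ^*$ consist of the $M$ corresponding copies of the held set $Z$. The next three claims bound the three numbers of the lot $(E^*,\cZ^*)$.

\begin{claim}
\label{cl:a}
We have $\price(E^*[\cZ^*])\ge\price(E^*)+(b+\Delta)m$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:a}]
Starting from $E^*[\cZ^*]$, promote the copies of $T_j$ one at a time, until a swap occurs. If none occurs, delete the voucher $\cZ^*$. The profit is then $M(q_{j+1}-q)m\ge bm\ge(b+\Delta)m$.

Otherwise, delete all sets from the voucher except the copy of $Z$ that has just been evicted. The position now splits into the individual copies. Those promoted earlier have positive profit, and those not yet touched have profit $0$. The copy with the swap is as in Claim~\ref{cl:promote}, except that $E$ is replaced by $E[Z]$. Since $(E,\cZ)$ is an $(ma,mb,mc)$-lot, its profit is at least $(\Delta+b)m$. The claim follows from \eqref{eq:rule}.
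\end{proof}

\begin{claim}
\label{cl:b}
If $p=1$, then $\price(E^*[Z^*])\ge\price(E^*)+(b-(u+\e)y-q)m$ for every $Z^*\in\cZ^*$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:b}]
Only one copy of $T_j$ is affected, so consider $T_j[Z]$. Present a $(ym,(u+\e)ym)$-probe through the list of the slot holding $Z$. This detaches $F_j$.

If a swap occurs, we are left with $E[Z]$, with $F_j$, and with the accepted probe. The profit is at least $(b-(u+\e)y-q)m$. If no swap occurs, delete the voucher $\{Z\}$ and seal the slot. We are left with $E\con Z$, with $F_j$, and with the probe and its voucher. The profit is at least $(y-c-q)m$. As $y-c=b-uy$, the claim follows from \eqref{eq:rule}.
\end{proof}

\begin{claim}
\label{cl:c}
We have $\price(E^*\con Z^*)\ge\price(E^*)-(c-px+q)m$ for every $Z^*\in\cZ^*$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:c}]
Seal the slot that holds $Z^*$. The affected copy becomes $E\con Z$ together with $p$ copies of $F_j[\cW_j]$. By \eqref{eq:record}, the profit is at least $(-c+px-q)m$.
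\end{proof}

Define $a',b',c'$ from the present value of $x$ by the formulas in the statement. By the last three claims and \eqref{eq:level}, and by (F4) when $p\ge2$, the pair $(E^*,\cZ^*)$ is a
\[
\big(m(a'-O(\e)),\;m(b'-O(\e)),\;m(c'+O(\e))\big)\text{-lot}.
\]
Moreover, $\Delta\le0$ gives $(u-p+1)x\ge ua-O(\e)$. Let $\e$ tend to $0$ along a sequence for which $x$ converges, which is possible by \eqref{eq:level}. The limit of $x$ has all the required properties.
\end{proof}

\section{Impossibility Result for One Matroid}
\label{sec:one}

For $p=1$ we apply Lemma~\ref{lem:layer} twice. The first application concerns duplicates of the algorithm's elements, and the second concerns duplicates of its insurance.

\begin{theorem}
\label{thm:one}
If $p=1$ and $\alpha<4$, then no price function exists.
\end{theorem}
\begin{proof}
Suppose one exists. Apply Lemma~\ref{lem:layer} to the triple $(1,1,\alpha-1)$ of the fresh lot. For some $x\ge1$, we obtain the attainable triple
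\[
a_1=1+u-ux,\qquad b_1=1+u-\frac{\alpha u}{1+u},\qquad c_1=\alpha-1-u-x.
\]
These numbers satisfy
\begin{equation}
\label{eq:positive}
a_1-uc_1=(1+u)b_1=(1+u)^2-\alpha u>0.
\end{equation}
The inequality is clear for $u=0$, and for $u>0$ it follows from $(1+u)^2\ge4u>\alpha u$. Since $c_1\ge0$, both $a_1$ and $b_1$ are positive. By Lemma~\ref{lem:basic} and \eqref{eq:positive}, we get $c_1\ge(1+u)a_1>u(1+u)c_1$. Therefore
\begin{equation}
\label{eq:small}
u(1+u)<1.
\end{equation}

Now apply Lemma~\ref{lem:layer} to $(a_1,b_1,c_1)$. For some $x'\ge a_1$, we obtain an attainable triple with first and last entries
\[
a_2=b_1+ua_1-ux',\qquad c_2=c_1-ua_1-x'.
\]
Lemma~\ref{lem:basic} gives $c_2\ge(1+u)a_2$. Rearranging,
\begin{align*}
c_1&\ge(1+u)b_1+ua_1+u(1+u)a_1+\big(1-u(1+u)\big)x'\\
&\ge(1+u)(a_1+b_1).\tag*{(by \eqref{eq:small} and $x'\ge a_1$)}
\end{align*}
Substituting the values of $a_1$, $b_1$ and $c_1$, we find
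\begin{align*}
\alpha(1+u)&\ge1+u+2(1+u)^2+\big(1-u(1+u)\big)x\\
&\ge4+4u+u^2.\tag*{(by \eqref{eq:small} and $x\ge1$)}
\end{align*}
Thus $\alpha\ge4+u^2/(1+u)\ge4$, a contradiction.
\end{proof}

\section{Impossibility Result for Several Matroids}
\label{sec:many}

For $p\ge2$, every swap in bank mode leaves $p-1$ lists to the optimum. This already discourages the algorithm from swapping too readily, so a single layer of duplicates is enough. We first show that the exchange rate cannot vanish.

\begin{lemma}
\label{lem:nonzero}
If $p\ge2$, then $u>0$.
\end{lemma}
\begin{proof}
Suppose $u=0$, and fix $0<\e<1/(1+\alpha)$. Apply Lemma~\ref{lem:holder} to the fresh lot. For some arbitrarily large $m$, we get a position $T$ with $\price(T)\le\e m$. It consists of one slot, which holds $m$ items and has in its first list a set of $m$ other items.

Present an $(\alpha m,\e\alpha m)$-probe through the second list. If no swap occurs, seal the slot. The two lists gain at least $m$ and $\alpha m$, and the conceded items lose at most $(\alpha-1)m$. If a swap occurs, the first list becomes a voucher and gains at least $m$, while the probe costs at most $\e\alpha m$. By \eqref{eq:rule}, we get $\price(T)\ge\min\{2,1-\e\alpha\}\,m>\e m$, a contradiction.
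\end{proof}

\begin{theorem}
\label{thm:many}
If $p\ge2$ and $\alpha<4p$, then no price function exists.
\end{theorem}
\begin{proof}
Suppose one exists, and let $v=(u-p+1)/p$, so that $1+u=p(1+v)$. Apply Lemma~\ref{lem:layer} to any attainable triple $(a,b,c)$ with $a>0$ and $b\ge0$, for instance that of the fresh lot. By \eqref{eq:threshold} and Lemma~\ref{lem:nonzero}, the resulting $x\ge0$ satisfies $pvx\ge ua>0$. Hence $v>0$ and $u>p-1\ge1$. Since $c'\ge0$, we also have $c\ge px$. Thus every such triple satisfies
\begin{equation}
\label{eq:many}
vc\ge pvx\ge ua>a.
\end{equation}

The fresh lot yields, for some $x\ge0$, the attainable triple $(a_1,0,c_1)$ with
\[
a_1=1+u-pvx,\qquad c_1=\alpha-1-u-px.
\]
Since $(1+v)^2\ge4v$ and $v>0$,
\[
a_1-vc_1=(1+u)(1+v)-\alpha v=p(1+v)^2-\alpha v\ge(4p-\alpha)v>0.
\]
So $a_1>vc_1\ge0$. This contradicts \eqref{eq:many} for the triple $(a_1,0,c_1)$.
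\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:one} and~\ref{thm:many}, no price function exists when $\alpha<4p$. The adversary then wins by Lemma~\ref{lem:prices}, and Lemma~\ref{lem:simulation} turns its strategy into the required instance.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:main} show that the optimal deterministic ratio for online monotone submodular maximization with preemption is exactly $4p$ under $p$ matroid constraints. The same holds for $p$-matchoids, since they include intersections of $p$ matroids and the upper bound of \citet{CGQ15} applies to them. In particular, the improvement that \window achieves for a cardinality constraint has no deterministic preemptive counterpart for partition matroids.

Our adversary wins against every sequence of answers, so the bound also holds for randomized algorithms whose decisions it can observe. It does not apply to randomized algorithms facing an oblivious adversary. The proof uses compactness and gives no explicit bound on the size of the hard instances. It would be interesting to know how quickly the optimal ratio approaches $4p$ as the rank grows.

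\begin{thebibliography}{99}

\bibitem[Badanidiyuru Varadaraja(2011)]{Var11}
A.~Badanidiyuru Varadaraja.
\newblock Buyback problem: approximate matroid intersection with cancellation costs.
\newblock In \emph{ICALP}, 2011.

\bibitem[Blackwell(1956)]{Bla56}
D.~Blackwell.
\newblock An analog of the minimax theorem for vector payoffs.
\newblock \emph{Pacific Journal of Mathematics}, 6(1), 1956.

\bibitem[Buchbinder et~al.(2019)]{BFS19}
N.~Buchbinder, M.~Feldman, and R.~Schwartz.
\newblock Online submodular maximization with preemption.
\newblock \emph{ACM Transactions on Algorithms}, 15(3), 2019. Preliminary version in SODA 2015.

\bibitem[Chakrabarti and Kale(2015)]{CK15}
A.~Chakrabarti and S.~Kale.
\newblock Submodular maximization meets streaming: matchings, matroids, and more.
\newblock \emph{Mathematical Programming}, 154:225--247, 2015.

\bibitem[Chan et~al.(2018)]{CHJKT18}
T-H.~H. Chan, Z.~Huang, S.~H.-C. Jiang, N.~Kang, and Z.~G. Tang.
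\newblock Online submodular maximization with free disposal.
\newblock \emph{ACM Transactions on Algorithms}, 14(4), 2018. Preliminary version in SODA 2017; arXiv:1610.07770.

\bibitem[Chekuri et~al.(2015)]{CGQ15}
C.~Chekuri, S.~Gupta, and K.~Quanrud.
\newblock Streaming algorithms for submodular function maximization.
\newblock In \emph{ICALP}, 2015.

\bibitem[D{\"u}tting et~al.(2024)]{DFLNZ24}
P.~D{\"u}tting, F.~Fusco, S.~Lattanzi, A.~Norouzi-Fard, and M.~Zadimoghaddam.
\newblock Consistent submodular maximization.
\newblock In \emph{ICML}, 2024. arXiv:2405.19977.

\bibitem[Feldman et~al.(2022)]{FLNSZ22}
M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
\newblock Streaming submodular maximization under matroid constraints.
\newblock In \emph{ICALP}, 2022. arXiv:2107.07183.

\bibitem[Hajiaghayi et~al.(2026a)]{HMM26}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh.
\newblock Near-optimal streaming submodular maximization over matroids.
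\newblock arXiv:2612.11684, 2026.

\bibitem[Hajiaghayi et~al.(2026b)]{HMY26}
M.~Hajiaghayi, M.~Monemizadeh, and X.~Yang.
\newblock The complexity of submodular matching in one-pass streams.
\newblock arXiv:2611.35129, 2026.

\bibitem[Levin and Wajc(2021)]{LW21}
R.~Levin and D.~Wajc.
\newblock Streaming submodular matching meets the primal-dual method.
\newblock In \emph{SODA}, 2021.

\bibitem[Tassiulas and Ephremides(1992)]{TE92}
L.~Tassiulas and A.~Ephremides.
\newblock Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks.
\newblock \emph{IEEE Transactions on Automatic Control}, 37(12), 1992.

\end{thebibliography}

\end{document}
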